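# Strategy-Dependent Information Compression in Dynamic Games: An Exact Information State and a Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Subramanian and Teneketzis asked whether a strategy-dependent compression of information can guarantee an equilibrium in dynamic games with asymmetric information, or preserve all equilibrium payoffs. We show that it can when private information has a bounded sufficient summary. The information state consists of an extended common belief and the players' continuation values, and its dimension is independent of the horizon. Its sequential decomposition always has a solution. Under unilateral sufficiency, it yields exactly the Bayes–Nash and the sequential equilibrium payoffs, for finite and discounted infinite horizons. In $T$ stages, $O(\log(T/\varepsilon))$ bits of memory suffice up to error $\varepsilon$.

We also show that no comparable compression exists in general. For each $\alpha>0$ there is a fixed finite zero-sum game, with nested information, in which $T^{1-\alpha}$ bits do not suffice even for an equilibrium with error $1/5$ per stage. Consequently, when players share observations with delay over a directed graph, logarithmic memory is guaranteed if and only if the graph is strongly connected.

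**Keywords:** Dynamic games, information state, sequential equilibrium, common information, memory

## 1 Introduction

A player's history grows with time. In a partially observed control problem, a belief on a fixed space can replace it. For teams with bounded private information, the common information based (CIB) belief plays the same role.

In games the CIB belief is not enough, because equilibria based on it can fail to exist. Tang, Subramanian and Teneketzis (2024), cited below as TST, therefore studied strategy-independent compression. They proved that mutually sufficient information guarantees an equilibrium and that unilaterally sufficient information (USI) preserves all equilibrium payoffs. In their main examples with signaling, however, the compressed information still contains the whole public history. Their Section 6 asks whether strategy-dependent compression can give either guarantee. We answer that question.

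Section 2 gives the model and Section 3 the information state. Section 4 states the main results, which we discuss in Sections 5–7. The proofs are in the appendices.

### 1.1 Related Literature

Nayyar et al. (2013) developed the common information approach for teams. Nayyar et al. (2014) extended it to games with strategy-independent beliefs. For games with signaling, the decompositions of Ouyang et al. (2017, 2023) and Vasal et al. (2019) give an equilibrium provided that every step has a solution. Tang et al. (2023) and TST give games with no belief-based equilibrium. For delayed sharing, Guvercin et al. (2026) prove existence when the common history is retained, and leave existence after compression unresolved in general.

The use of continuation values as a state, and the method of self-generation, come from Abreu et al. (1990). Fernandes and Phelan (2000) and Cole and Kocherlakota (2001) developed recursive methods for persistent private information. The latter paper, which characterizes a subclass of sequential equilibria, is the closest precursor of Theorem 1. To obtain all sequential equilibrium payoffs, one must also carry the consistency condition of Kreps and Wilson (1982) through histories of probability zero. Our extended beliefs do this. They are related to the relative probabilities of Kohlberg and Reny (1997).

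Theorem 2 adapts the idea of Kalai and Stanford (1988) of merging histories with nearby continuation payoffs. Chatterjee and Doyen (2014) prove memory lower bounds under partial observation in terms of the size of the game. Hansen et al. (2025) bound memory in terms of the horizon when states and actions are observed. Theorem 3 concerns a fixed game with a hidden state. Its proof uses three known devices: encoding words by probabilities (Rabin 1963), a two-sample statistic (Gretton et al. 2012), and the communication bound for indexing (Kremer et al. 1999).

### 1.2 Contributions

1. We give an information state of fixed dimension that guarantees a sequential equilibrium and, under USI, preserves all equilibrium payoffs (Theorem 1). It needs no public randomization and no full-support assumption.
2. We show that this state can be rounded to logarithmically many bits (Theorem 2).
3. We prove that nearly linear memory can be necessary in every approximate equilibrium, even with nested information (Theorem 3).
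4. We determine which information-sharing graphs guarantee compression (Theorem 4).

### 1.3 Notation

Capital letters usually denote random variables, and lower-case letters their values. Superscripts index players and subscripts index time. We consider only histories that have positive probability under fully mixed profiles. Convergence of strategies is pointwise.

## 2 Game Model and Objectives

### 2.1 Game Model

We use the model of TST and also allow an infinite horizon. There are $N$ players, each with at most $m$ actions per stage. The dynamics are
$$
(X_{t+1},Z_t,R_t)=f_t(X_t,U_t,W_t).
$$
Here $X_t$ is the state, $U_t^i$ is player $i$'s action, $Z_t^i$ is her new information, and $R_t^i\in[-1,1]$ is her reward. The variable $Z_t^i$ includes $U_t^i$. Her history is $H_t^i=(H_1^i,Z^i_{1:t-1})$. All variables have finite ranges, and $(X_1,H_1),W_1,W_2,\dots$ are independent.

The payoff under a behavioral profile $g$ is
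$$
J^i(g)=\mathbb E^g\sum_{t=1}^T\delta^{t-1}R_t^i .
$$
We take $\delta=1$ if $T<\infty$ and $\delta\in(0,1)$ if $T=\infty$. Put $\Lambda=\sum_{t=1}^T\delta^{t-1}$. The game is *time-homogeneous* if its sets, its dynamics and the law of $W_t$ do not depend on $t$.

Against a fully mixed $g^{-i}$, player $i$ faces a Markov decision problem on her histories. Its kernel is $\mathbb P(z_t^i\mid h_t^i,u_t^i)$ and its reward is $\mathbb E[R_t^i\mid h_t^i,u_t^i]$. By perfect recall, this *decision problem* does not depend on $g^i$.

**Definition 1.** A profile $g$ is:

- an *$\varepsilon$-BNE* if no deviation raises a player's total payoff by more than $\varepsilon$, and a *Bayes–Nash equilibrium* (BNE) if this holds with $\varepsilon=0$;
- a *sequential equilibrium* (SE) if there are fully mixed $g^n\to g$ whose decision problems converge, and each $g^i$ is optimal from every history in its limit problem;
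- an *$\varepsilon$-SE* if it is fully mixed and each $g^i$ is $\varepsilon$-optimal from every history.

For finite $T$, this definition of SE is equivalent to that of Kreps and Wilson (TST, Appendix B). Deviations may always use the full history.

We use one elementary continuity fact. If kernels, rewards and policies converge pointwise, then policy values and optimal values converge at every history. Likewise, payoffs and best-response payoffs are continuous in the profile. For $T=\infty$, these statements follow by truncation.

**Definition 2.** A strategy *uses $B$ bits* if it is implemented by a memory $M_t$ with at most $2^B$ values at each stage. The memory is initialized from $H_1^i$ and updated from $(t,M_t,Z_t^i)$. The action is drawn from a distribution depending on $(t,M_t)$.

Our upper bounds use deterministic updates. Our lower bounds also allow private randomized updates.

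### 2.2 Objectives

A single real number can encode a history, so small dimension alone is not a useful goal. We seek a state made of beliefs and payoffs that supports a sequential decomposition and can be rounded to few bits. We also ask when this is impossible. Definition 2 covers every sequentially updated compression, however it depends on the strategy profile.

## 3 A Strategy-Dependent Information State

### 3.1 Common and Private Information

**Definition 3.** A *common-information form of size $d$* consists of private variables $L_t^i$ and public signals $Y_t$, given by strategy-independent maps, such that:

- $L_1^i$ is a function of $H_1^i$, and $L_{t+1}^i$ is a function of $(L_t^i,Z_t^i)$;
- every player $i$ can compute $Y_t$ from $(L_t^i,Z_t^i)$;
- $S_t=(X_t,L_t^1,\dots,L_t^N)$ ranges over a set $\mathcal S_t$ with at most $d$ elements.

Put $C_t=Y_{1:t-1}$ and $K_t^i=(C_t,L_t^i)$. A profile is *$K$-based* if each player's mixed action depends only on $K_t^i$. We consider two conditions, each required for all $i$ and $t$.

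**(S) Sufficiency.** For every fully mixed $K$-based profile $\rho$,
$$
\mathbb P^\rho(s_t\mid h_t^i)=\mathbb P^\rho(s_t\mid k_t^i).
$$

**(U) Unilateral sufficiency.** For every fully mixed profile $g$,
$$
\mathbb P^g(h_t^i\mid x_t,h_t^{-i},k_t^i)=F_t^{i,g^i}(h_t^i\mid k_t^i),
$$
where $F_t^{i,g^i}$ does not depend on $g^{-i}$.

Condition (U) holds if each $K^i$ is USI in the sense of TST. It implies (S), since it makes $H_t^i$ independent of $(X_t,H_t^{-i})$ given $K_t^i$. It remains to compress $C_t$.

There are strategy-independent kernels $P_t(s',y\mid s,u)$ and mean rewards $r_t^i(s,u)$. Write $\ell^i(s)$ for player $i$'s private component of $s$. A *prescription* $\gamma$ specifies mixed actions $\gamma^i(\cdot\mid\ell)$. Set $\gamma(u\mid s)=\prod_i\gamma^i(u^i\mid\ell^i(s))$.

Let $b$ be a distribution with support $A\subseteq\mathcal S_t$, and let $\gamma$ be fully mixed. The posterior after $y$ is
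$$
b_y(s')\ \propto\ \sum_{s,u}b(s)\gamma(u\mid s)P_t(s',y\mid s,u). \tag{1}
$$
Its support depends only on $(t,A,y)$. We call $y$ *possible* if that support is nonempty.

For continuation values $\phi=(\phi_y^i)$ and $\ell\in\ell^i(A)$, define
$$
Q_t^i[b,\gamma,\phi](\ell,u^i)=
\sum_{s,u^{-i}}b(s\mid\ell)\gamma^{-i}(u^{-i}\mid s)
\Big[r_t^i(s,u)+\delta\sum_{s',y}P_t(s',y\mid s,u)\,\phi_y^i(\ell^i(s'))\Big].
$$
Here $b(s\mid\ell)$ conditions on $\ell^i(s)=\ell$. We use the recursions
$$
w^i(\ell)=\sum_{u^i}\gamma^i(u^i\mid\ell)\,Q_t^i[b,\gamma,(w_y)](\ell,u^i), \tag{2}
$$
$$
v^i(\ell)=\max_{u^i}Q_t^i[b,\gamma,(v_y)](\ell,u^i). \tag{3}
$$
Given beliefs and prescriptions on a tree of public histories, each recursion has a unique bounded solution. For $T<\infty$ we set the terminal values to zero. For $T=\infty$ the recursions are contractions.

**Lemma 1.** Assume (S), and let $\rho$ be fully mixed and $K$-based. The beliefs $b_c=\mathbb P^\rho(S_t\in\cdot\mid C_t=c)$ obey (1). Let $w_c,v_c$ solve (2) and (3). At every history of player $i$ with compression $(c,\ell)$, the value of $\rho^i$ is $w_c^i(\ell)$ and the optimal value is $v_c^i(\ell)$.

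*Proof.* See Appendix A.1.

### 3.2 Extended Beliefs

**Definition 4.** A sequence $x^n\in(0,\infty)^k$ is *regular* if $\prod_j(x_j^n)^{a_j}$ converges in $[0,\infty]$ for every $a\in\mathbb Z^k$. The collection of these limits is its *germ*.

**Lemma 2.**

1. Every sequence in $(0,\infty)^k$ has a regular subsequence. Every germ is the germ of $(e^{p_1(n)},\dots,e^{p_k(n)})$ for some real polynomials $p_j$ of degree at most $k$.
2. Applying finitely many ratios of nonzero polynomials with nonnegative coefficients to a regular sequence gives a regular sequence. Its germ is determined by the original germ and those ratios.
3. Suppose that $(x^n,y^n)$ is regular and $\tilde x^n$ has the same germ as $x^n$. Then there is a sequence $\tilde y^n$ such that $(\tilde x^n,\tilde y^n)$ has the same germ as $(x^n,y^n)$.

*Proof.* See Appendix A.2.

An *extended belief* $\beta$ consists of a support $A\subseteq\mathcal S_t$ and the germ of a regular sequence of distributions $b^n$ with that support. It determines the conditional beliefs $\beta(s\mid\ell)=\lim_n b^n(s\mid\ell)$. Thus (2) and (3) make sense with $\beta$ in place of $b$.

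An *extended prescription at $\beta$* is the germ $\Gamma$ of a regular sequence $(b^n,\gamma^n)$, where $b^n$ represents $\beta$ and each $\gamma^n$ is fully mixed. It determines the prescription $\gamma=\lim_n\gamma^n$. By (1) and Lemma 2(2), it also determines an extended posterior $\beta_y$ for every possible $y$.

**Remark 1.** The weights $(1,n^{-1},n^{-2})$ and $(1,n^{-1},n^{-3})$ give the same limiting conditional probabilities. Yet a later tremble can be asymptotic to both $b_2/b_1$ and $b_3/b_2$ only in the first case. The germ records this distinction.

### 3.3 The Information State

A *tremble sequence* for a $K$-based profile $\rho$ is a sequence of fully mixed $K$-based profiles $\rho^n\to\rho$ such that $(b_c^n,\rho_c^n)$ is regular for every $c$. Under (S), the decision problems then converge, and so do $w_c^n$ and $v_c^n$.

**Definition 5.** The *information state* at $c$, along a tremble sequence, is
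$$
\theta_c=\big(\text{germ of }b_c^n,\ \lim_n w_c^n,\ \lim_n v_c^n\big).
$$
Write $\Theta_t=\theta_{C_t}$. The profile is *$\Theta$-based* if, along some tremble sequence, there are maps $\sigma,\psi$ such that at all histories
$$
U_t^i\sim\sigma_t^i(\Theta_t,L_t^i),\qquad \Theta_{t+1}=\psi_t(\Theta_t,Y_t). \tag{4}
$$

A *stage-$t$ state* is any triple $(\beta,w,v)$ of this shape with values in $[-\Lambda,\Lambda]$. At stage $T+1$ we require $w=v=0$. By Lemma 2(1), a state is specified by its support and at most $d(d+1)+2Nd$ real numbers.

**Definition 6.** For a set $F$ of stage-$(t+1)$ states, let $\mathcal B_t(F)$ be the set of stage-$t$ states $(\beta,w,v)$ with the following property. There are an extended prescription at $\beta$ and states $(\beta_y,w_y,v_y)\in F$, one for each possible $y$, such that $\beta_y$ is the extended posterior and (2) and (3) hold.

A family $(F_t)$ is *self-generating* if $F_t\subseteq\mathcal B_t(F_{t+1})$ for all $t\le T$. Unions of such families are self-generating. Let $(\mathcal N_t)$ be the largest one. Let $(\mathcal E_t)$ be the largest one whose states all satisfy $w=v$.

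For finite $T$, these families are obtained from the set of all terminal states by the sequential decomposition
$$
\mathcal N_t=\mathcal B_t(\mathcal N_{t+1}),\qquad
\mathcal E_t=\mathcal B_t(\mathcal E_{t+1})\cap\{w=v\}.
$$

## 4 Equilibria Based on Compressed Information

### 4.1 Exact Equilibria

Let $\beta_1$ be the prior of $S_1$, viewed as a constant sequence. Write $\bar v=(\mathbb E\,v^i(L_1^i))_i$.

**Theorem 1.** Let $T\le\infty$ and assume (S).

1. For every stage $t$ and every extended belief $\beta$, there is $v$ with $(\beta,v,v)\in\mathcal E_t$.
2. If $(\beta_1,v,v)\in\mathcal E_1$, then some $\Theta$-based SE has payoff profile $\bar v$. If $(\beta_1,v,v)\in\mathcal N_1$, then some $\Theta$-based BNE does. In particular, a $\Theta$-based SE exists.
3. Under (U), every SE payoff profile arises in this way from $\mathcal E_1$, and every BNE payoff profile arises in this way from $\mathcal N_1$.

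If $T=\infty$ and the game and its form are time-homogeneous, the maps $\sigma$ and $\psi$ can be chosen independent of $t$.

*Proof.* See Appendix B.1.

The difficulty is that two histories with the same state may have different sequences of beliefs. Trembles that support a continuation at one history need not support it at the other. Lemma 2(3) supplies new trembles that do.

### 4.2 Logarithmic Memory

Let $T<\infty$. Let $p$ be the smallest positive probability in the prior of $S_1$ and the kernels $P_t$.

**Theorem 2.** For each $\varepsilon\in(0,1)$ there is
$$
B=O\big(Nd\log(2NmT/\varepsilon)+d\log\log(4/p)\big),
$$
with an absolute implied constant, such that the following hold.

1. Under (S), there is an $\varepsilon$-SE in which each player uses $B$ bits.
2. Under (U), every BNE payoff profile is within $\varepsilon$, in each coordinate, of the payoff profile of an $\varepsilon$-BNE in which each player uses $B$ bits.

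*Proof.* See Appendix B.2.

The error refers to the total payoff. The proof rounds beliefs on a logarithmic scale, on which errors only add up under Bayes' rule.

### 4.3 The Limits of Compression

A two-player game has *nested information* if Alice observes everything that Bob observes, including his actions.

**Theorem 3.** For every $\alpha\in(0,1)$ there is a finite time-homogeneous zero-sum game with nested information such that, for all large $T$:

1. With full recall, Bob can hold Alice's payoff to at most $T/20$.
2. Against every strategy of Bob that uses at most $T^{1-\alpha}$ bits, Alice can obtain more than $9T/20$.

Hence Bob uses more than $T^{1-\alpha}$ bits in every $(T/5)$-BNE.

*Proof.* See Appendix C.1.

Full recall takes $O(T)$ bits, so the exponent cannot be improved beyond $1$.

In the game, Alice secretly marks an entry of a long public list and later tests Bob on it. The finite state cannot store the entry's name, so it cannot verify that her question is honest. Instead, a dishonest question that makes Bob fail leaks a little information about a hidden sign. With high probability, Bob learns the sign before Alice profits from such questions.

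Now fix a directed graph $G$ on the players, with positive integer delays on its edges. Let $D(j,i)$ be the least total delay of a path from $j$ to $i$. Put $D(i,i)=0$, and $D(j,i)=\infty$ if there is no path.

A *$G$-game* is a time-homogeneous game in which stage $t$ produces local observations $O_t^i$, containing $U_t^i$, and
$$
Z_t^i=\big(O^j_{t-D(j,i)}\big)_j .
$$
Here $O_0^j=H_1^j$, and entries with a negative or infinite index are blank. Observations in transit are included in the state.

**Theorem 4.** The following are equivalent.

1. $G$ is strongly connected.
2. For every $G$-game there is a constant $C$ such that, for all $T\ge2$ and $\varepsilon\in(0,1)$, every BNE payoff profile is within $\varepsilon$ of that of an $\varepsilon$-BNE using $C\log(T/\varepsilon)$ bits per player.
3. There is $\alpha\in(0,1)$ such that every $G$-game has, for all large $T$, a $(T/5)$-BNE using $T^{1-\alpha}$ bits per player.

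When these conditions hold, all of Theorem 1 applies to every $G$-game, with $d$ independent of $T$.

*Proof.* See Appendix C.2.

## 5 Discussion

### 5.1 Information States in Specific Models

Condition (U) holds, with $d$ independent of $T$, in two further standard models.

- *Independent private Markov states with observed actions.* Take $L_t^i$ to be the current private state. Condition (U) follows from Proposition 2 of TST. This is their version of the models of Ouyang et al. (2017) and Vasal et al. (2019).
- *Fixed, possibly correlated types, with observed actions and public signals of a hidden state.* Take $L_t^i$ to be the type. Then $K_t^i$ is the full history, so (U) is immediate.

With hidden actions, the sufficient private information of Ouyang et al. (2023, Definition 1) satisfies (S). Whenever its range is bounded, our existence results apply with bounded $d$.

In the counterexample of TST (Example 8), both of Alice's actions lead to the same belief. Bob must nevertheless answer them with the different probabilities $1/3+c$ and $1/3-c$. These give Alice different continuation vectors, so $\Theta$ separates the two histories.

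### 5.2 Sharpness

The error in Theorem 2 cannot be removed, even for one player. Let her observe two uniform $n$-bit words in turn. From each word, the hidden state keeps the $k$th bit with probability $2^{-k}$, and keeps zero with the remaining probability. She then chooses which sample to receive as her reward. Optimal play must select the larger binary number. First words that differ by at least two as integers must therefore lead to disjoint sets of memory states. This requires $n-1$ bits.

Bob's lower bound in Theorem 3 cannot be made linear in $T$.

**Proposition 1.** Fix $\varepsilon>0$ and a time-homogeneous zero-sum game with nested information and $d_0$ states. Bob has an $\varepsilon T$-optimal strategy using $O(T^{1-1/d_0})$ bits.

*Proof.* See Appendix C.3.

## 6 An Open Problem

Under (U), Theorem 2 approximates every SE payoff profile by an $\varepsilon$-BNE with logarithmic memory. We do not know whether it can always be approximated by an $\varepsilon$-SE with logarithmic memory. Our rounding argument needs a lower bound on the trembles, and the trembles that support a given SE need not satisfy one that is strong enough.

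## 7 Conclusion

When private information has a bounded sufficient summary, an extended belief and continuation values can replace the public history. This guarantees a sequential equilibrium and, under unilateral sufficiency, loses no equilibrium payoff. Without such a summary, even nested information can force nearly linear memory. For sharing networks, strong connectivity separates the two cases.

## Appendix A: Supporting Results

### A.1 Proof of Lemma 1

Given $(C_t,S_t)=(c,s)$, the actions have law $\rho_c(\cdot\mid s)$. This gives (1).

Fix a history of player $i$ with compression $(c,\ell)$, and an action $u^i$. By (S), the state $S_t$ has conditional law $b_c(\cdot\mid\ell)$. Given $S_t=s$, the other actions have law $\rho_c^{-i}(\cdot\mid s)$. So her mean reward and the law of $K_{t+1}^i$ depend only on $(c,\ell,u^i)$.

It follows that $w$ and $v$, viewed as functions of her history, solve the policy-evaluation and Bellman equations of her decision problem. These equations have unique bounded solutions. ∎

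### A.2 Proof of Lemma 2

Put $\xi^n=\log x^n$. The germ is the collection of limits of $a\cdot\xi^n$ in $[-\infty,\infty]$.

**Part 1.** A diagonal argument gives a regular subsequence.

Now start with a regular sequence, and pass to subsequences freely. If $\xi^n$ is unbounded, arrange that $\|\xi^n\|\to\infty$ and $\xi^n/\|\xi^n\|\to e_1$. Subtract the component along $e_1$ and repeat. After $r\le k$ steps we have
$$
\xi^n=\lambda_1^ne_1+\dots+\lambda_r^ne_r+e_0+o(1),
$$
where $\lambda_j^n\to\infty$ and $\lambda_{j+1}^n/\lambda_j^n\to0$.

If some $a\cdot e_j$ with $j\ge1$ is nonzero, then $a\cdot\xi^n$ tends to infinity with the sign of the first such number. Otherwise it tends to $a\cdot e_0$. The polynomial sequence $e_0+\sum_{j=1}^r n^{r+1-j}e_j$ has the same limits.

**Part 2.** The germ determines the limiting ratio of any two monomials. A nonzero polynomial with nonnegative coefficients therefore equals $c+o(1)$ times a dominant monomial, where $0<c<\infty$. Both the monomial and $c$ can be read from the germ. Products of integer powers of such expressions have limits determined by the germ.

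**Part 3.** Put $\zeta^n=\log y^n$ and $\tilde\xi^n=\log\tilde x^n$. Enumerate the pairs $(a,q)$, with $a$ integral and $q$ rational, for which
$$
\lim_n a\cdot(\xi^n,\zeta^n)<q.
$$
Write the first $r$ corresponding weak inequalities as $A\xi+B\zeta\le\mathbf q$.

The rational cone $\{\lambda\ge0:\lambda^\top B=0\}$ is generated by finitely many nonzero integer vectors, possibly none. By Farkas' lemma, the system is solvable in $\zeta$ exactly when $\lambda^\top A\xi\le\lambda^\top\mathbf q$ for every generator $\lambda$.

For large $n$, the original sequence satisfies all $r$ inequalities with a fixed positive slack. Since $\lambda^\top A$ is integral,
$$
\lim_n\lambda^\top A\tilde\xi^n=\lim_n\lambda^\top A\xi^n<\lambda^\top\mathbf q .
$$
So the system is solvable at $\tilde\xi^n$ for all $n\ge n_r$. Take $n_r$ strictly increasing, and choose a solution $\tilde\zeta^n$ for $n_r\le n<n_{r+1}$. Choose earlier terms arbitrarily.

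For every integral $a$, we obtain
$$
\limsup_n a\cdot(\tilde\xi^n,\tilde\zeta^n)\le\lim_n a\cdot(\xi^n,\zeta^n).
$$
Applying this also to $-a$ shows that the limits agree. Take $\tilde y^n=\exp\tilde\zeta^n$. ∎

### A.3 Two Auxiliary Lemmas

The first lemma uses the averaging construction of TST.

**Lemma 3.** Assume (U), and let $g$ be fully mixed. Define
$$
\rho_t^i(u\mid k)=\sum_h F_t^{i,g^i}(h\mid k)\,g_t^i(u\mid h).
$$
Then $\rho$ and $g$ give the same payoffs and the same decision problems.

*Proof.* Fix $i$ and any fully mixed $\tilde g^{-i}$. By (U), the conditional law of $U_t$ given $(X_t,K_t^i,H_t^{-i})$ is the same under $(g^i,\tilde g^{-i})$ and $(\rho^i,\tilde g^{-i})$. By induction on $t$, so is the law of
$$
(X_t,K_t^i,H_t^{-i},U_t,W_t).
$$
This vector determines all current rewards, and the history, action and new information of every other player. Replacing $g^i$ by $\rho^i$ therefore preserves all payoffs and the other players' decision problems. Player $i$'s problem does not depend on her own strategy. Now replace the strategies one at a time. ∎

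**Lemma 4.** Fix a stage $t$, a distribution $b$ on $\mathcal S_t$, and $\eta\in(0,1/m]$. One can assign prescriptions, with all probabilities at least $\eta$, to the possible signal strings from $(t,b)$ so that the solutions of (1)–(3) satisfy $0\le v-w\le2m\eta\Lambda^2$ everywhere.

*Proof.* These assignments form a compact convex set in the product topology. The beliefs, $w$, and $Q[\,\cdot,\cdot,w]$ are continuous on it.

Map an assignment to the set of assignments that maximize the average of $Q[\,\cdot,\cdot,w]$ at each string, player and private value, subject to the lower bound $\eta$. This correspondence has a closed graph and nonempty convex values. By the Kakutani–Fan–Glicksberg theorem, it has a fixed point.

At the fixed point, each nonmaximizing action has probability $\eta$, and $|Q|\le\Lambda$. Thus $v-w$ at a string is at most $2m\eta\Lambda$ plus $\delta$ times the largest difference at its successors. Iterating gives the upper bound. The inequality $v\ge w$ follows from monotonicity of the recursions. ∎

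## Appendix B: Proofs of the Compression Results

### B.1 Proof of Theorem 1

**Part 1.** Let $b^n$ represent $\beta$. Apply Lemma 4 to $(t,b^n)$ with $\eta=1/(mn)$. All the $b^n$ have the same support, so the tree of possible strings is the same for every $n$.

Pass to a subsequence along which, at every string, the belief and prescription are jointly regular and the values converge. The limit states have $w=v$. Equations (2) and (3) pass to the limit, and the successor germs are the extended posteriors. These states form a self-generating family, taken to be empty before stage $t$. Its root has extended belief $\beta$.

**Part 2.** Let $(F_t)$ be $(\mathcal E_t)$ or $(\mathcal N_t)$. For each $t$ and $\theta\in F_t$, choose an extended prescription $\Gamma_t(\theta)$ and successor states as in Definition 6. Let $\sigma_t(\theta)$ be the limit prescription and $\psi_t(\theta,y)$ the chosen successor.

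Starting at $(\beta_1,v,v)$, equation (4) assigns a state $\theta_c=(\beta_c,w_c,v_c)$ to every public history. It also defines a $K$-based profile $\rho$. We construct a tremble sequence for $\rho$ by induction on the length of $c$.

Suppose that prescriptions have been chosen for all $n$ at the strict prefixes of $c$, and that the resulting beliefs $b_c^n$ represent $\beta_c$. This holds at the root. Lemma 2(3) gives positive arrays $\rho_c^n$ such that $(b_c^n,\rho_c^n)$ has germ $\Gamma_t(\theta_c)$.

The entries of $\rho_c^n$ converge to those of $\sigma_t(\theta_c)$, so each sum over a player's actions tends to one. Normalizing the arrays therefore leaves the germ unchanged and gives fully mixed prescriptions. By Lemma 2(2), $b_{cy}^n$ represents $\beta_{cy}$. This completes the induction.

We have obtained a single tremble sequence for the entire game. The limits of its values solve (2) and (3), and so do the assigned values $w_c,v_c$. By uniqueness they agree. Thus $\theta_c$ is the information state of $\rho$, and $\rho$ is $\Theta$-based.

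At the root, $w=v$. By Lemma 1 and continuity, each player's payoff and best-response payoff both equal $\bar v^i$. So $\rho$ is a BNE. If $(F_t)=(\mathcal E_t)$, then $w_c=v_c$ everywhere. Each strategy is then optimal from every history in its limit problem, so $\rho$ is an SE.

**Part 3.** Let $g$ be a BNE and take fully mixed $g^n\to g$. If $g$ is an SE, use the sequence in Definition 1. Apply Lemma 3 to obtain $\rho^n$. After passing to a subsequence, this is a tremble sequence for some $\rho$. Its information states form a self-generating family.

Lemma 3 preserves payoffs and best-response payoffs. By continuity, $\bar w=J(g)=\bar v$ at the root. We have $w\le v$, and every initial private value has positive probability. Hence $w=v$ at the root, which proves the BNE assertion.

Suppose that $g$ is an SE. The limit decision problems of $g^n$ and $\rho^n$ coincide, and their optimal action values depend on the history only through $k=(c,\ell)$. If $u$ is not optimal at $k$, then $g^i(u\mid h)=0$ for all of the finitely many histories $h$ with compression $k$. Taking the maximum over these histories,
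$$
\rho^{n,i}(u\mid k)\le\max_h g^{n,i}(u\mid h)\longrightarrow0 .
$$
So $\rho$ uses only optimal actions, and $v$ solves (2) as well as (3). Therefore $w=v$ everywhere, and the root belongs to $\mathcal E_1$.

**Stationarity.** In the time-homogeneous case with $T=\infty$, the operator $\mathcal B$ does not depend on $t$. The set $F=\bigcup_tF_t$ satisfies $F\subseteq\mathcal B(F)$. In Part 2, make one choice for each $\theta\in F$ and use it at all stages. ∎

### B.2 Proof of Theorem 2

**Lemma 5.** Let $\rho$ be $K$-based, with all action probabilities at least $\eta$. Let $\kappa\in(0,1)$, and put $\Delta=T\log(1/p)+NT\log(1/\eta)$. There is a fully mixed $K$-based profile $\rho'$ whose prescriptions are determined by a public memory with at most
$$
(\Delta/\kappa+3)^d\,(2T/\kappa+2)^{2Nd} \tag{5}
$$
values per stage. Moreover, each public history $c$ has a counterpart $M(c)$ of the same length such that
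$$
\|w'_c-w_{M(c)}\|_\infty\le5T^3\kappa,\qquad
\|v'_c-v_{M(c)}\|_\infty\le5T^3\kappa .
$$

*Proof.* Let $\hat b_c(s)=\mathbb P^\rho(C_t=c,S_t=s)$. Its positive entries lie in $[e^{-\Delta},1]$.

At each stage, group the histories for which the support of $\hat b_c$ and the coordinatewise integer parts of
$$
\kappa^{-1}\log\hat b_c,\qquad\kappa^{-1}w_c,\qquad\kappa^{-1}v_c
$$
agree. The number of groups is at most (5). Choose a representative $\pi(c)$ of each group, and define
$$
M(\varnothing)=\varnothing,\qquad M(cy)=\pi(M(c)y),\qquad\rho'_c=\rho_{M(c)}.
$$

We claim that at stage $t$ the histories $c$ and $M(c)$ have the same support, and
$$
\|\log\hat b'_c-\log\hat b_{M(c)}\|_\infty\le(t-1)\kappa .
$$
Indeed, the two unnormalized vectors are updated by the same nonnegative matrix, given by (1). This preserves equality of supports and bounds on coordinate ratios. Passing to a representative adds at most $\kappa$. The claim follows by induction, and it also shows that $M(cy)$ is well defined.

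The corresponding conditional beliefs have ratios in $[e^{-2T\kappa},e^{2T\kappa}]$. Their $\ell_1$ distance is therefore at most $4T\kappa$.

Let $e_t$ be the largest of the stated value errors at stage $t$. The bracket in the definition of $Q$ has absolute value at most $T$. The continuation values of $\rho'$ at $cy$ and of $\rho$ at $M(c)y$ differ by at most $e_{t+1}+\kappa$. Thus (2) and (3) give
$$
e_t\le4T^2\kappa+\kappa+e_{t+1}.
$$
Since $e_{T+1}=0$, the lemma follows. ∎

*Proof of Theorem 2.* Set $\kappa=\varepsilon/(20T^3)$, so that the errors in Lemma 5 are at most $\varepsilon/4$.

For Part 1, apply Lemma 4 at the root with $\eta=\varepsilon/(4mT^2)$. The resulting profile has $v-w\le\varepsilon/2$ everywhere. After Lemma 5, we have $v'-w'\le\varepsilon$ everywhere. By Lemma 1, $\rho'$ is an $\varepsilon$-SE.

For Part 2, start with a BNE. At every history, mix in the uniform action with weight $\lambda=\varepsilon/(8NT^2)$. By coupling, payoffs and best-response payoffs change by at most $2NT^2\lambda=\varepsilon/4$.

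Lemma 3 makes this profile $K$-based without changing those quantities. All its action probabilities remain at least $\eta=\lambda/m$. Since $M$ fixes the root, Lemma 5 changes the quantities by at most another $\varepsilon/4$. The result is an $\varepsilon$-BNE with the required payoffs.

In both cases player $i$ stores the public memory and $L_t^i$. Taking the logarithm of (5), and adding $\log_2d$, gives the bound on $B$. ∎

## Appendix C: Proofs Concerning the Limits of Compression

### C.1 Proof of Theorem 3

**Step 1: Encoding words.** Choose an alphabet $\Sigma$ with $q\ge81^{2/\alpha}$ letters. Extend each nonempty word $a$ by infinitely many copies of a new symbol $\#$. Define
$$
\nu(a)=\sum_{k\ge1}2\cdot3^{-k}e_{a_k},\qquad\mu(a)=9^{-(|a|+1)},
$$
where $e_x$ is the unit vector of the symbol $x$. Thus $\nu(a)$ is a distribution on $\Sigma\cup\{\#\}$.

Suppose that $a\ne a'$, and let $k\le|a'|+1$ be the first position at which the extended words differ. Later positions have total weight $3^{-k}$. The coordinates $a_k$ and $a'_k$ of $\nu(a)-\nu(a')$ therefore have absolute value at least $3^{-k}$. Hence
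$$
\tfrac12\|\nu(a)-\nu(a')\|_2^2\ge\mu(a'). \tag{6}
$$

**Step 2: The game.** Nature draws a hidden uniform sign $\omega\in\{-1,1\}$. There is also a hidden register, initially empty. Play consists of successive operations. Alice begins each one by announcing its kind.

*Record.*

1. Alice secretly decides whether to mark the record.
2. Bob writes a nonempty word $a$, one letter per stage. At each of these stages Alice announces whether the letter is the last.
3. Nature publishes a fresh fair bit $b$.
4. If the record is marked, the register is overwritten by $(b,\xi_1,\xi_2)$, where $\xi_1,\xi_2$ are independent samples from $\nu(a)$.
5. A *record lottery* declares Bob the winner with probability $q^{1-|a|}$.

*Query.*

1. Alice writes a nonempty word $a'$, one letter per stage, indicating the last. Bob then answers with a bit.
2. If the register is nonempty and its bit differs from the answer, a *miss* is announced.
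3. On a miss, let $\xi'_1,\xi'_2$ be fresh independent samples from $\nu(a')$. Nature publishes a sign $\chi\in\{-1,1\}$ with conditional mean
$$
\tfrac{\omega}{2}\,\langle e_{\xi_1}-e_{\xi'_1},\,e_{\xi_2}-e_{\xi'_2}\rangle\in[-1,1].
$$
4. Also on a miss, a *miss lottery* declares Alice the winner with probability $\mu(a')^2/300$.
5. The register is emptied, whether or not there was a miss.

At any stage Bob may also guess $\omega$. A correct guess declares him the winner, and an incorrect guess declares Alice the winner. A guess is resolved before any lottery in the same stage.

Only the first declaration counts, and the operations continue regardless. Alice receives $1$ in every stage after she has won, and $0$ otherwise. Bob receives the negative.

Both players observe the *transcript*. It consists of Bob's actions and of the announcements, letters, bits, misses and signs $\chi$. Alice also knows her marks. Neither player observes $\omega$, the samples, the lottery outcomes, the winner or the rewards. The information is therefore nested.

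This game has a finite time-homogeneous implementation. To sample from $\nu(a)$ while $a$ is written, keep the current letter with probability $2/3$ if none has yet been kept. If none is ever kept, use $\#$. Each lottery probability has the form $c\,r^{|a|-1}$ with $c,r\in(0,1]$. It is implemented by a hidden flag that survives each further letter with probability $r$. An operation with a word of length $\lambda$ takes at most $\lambda+2$ stages.

We will use two properties. First, conditionally on $\omega$, the transcript and the marks, the lotteries are independent with their stated probabilities. This holds because their outcomes affect no observation.

Second, stored samples affect no observation until they are used, and they are then erased. Suppose that a miss occurs with marked word $a$ and query $a'$. Given $\omega$ and everything the players have seen before $\chi$, we have
$$
\mathbb E[\omega\chi]=\tfrac12\|\nu(a)-\nu(a')\|_2^2 . \tag{7}
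$$

**Step 3: Bob with full recall.** Say that *exhaustion* occurs when the sum of $q^{-|a|}$ over completed records first reaches $1$.

Before exhaustion, the cylinders of the earlier words have total uniform measure less than one. So some infinite sequence has none of those words as a prefix. Bob writes along such a sequence, which keeps all recorded words distinct until exhaustion. Afterwards he writes arbitrarily.

He answers a query with the bit of the latest record bearing that word, and arbitrarily if there is none. Thus every miss before exhaustion has $a'\ne a$.

He also keeps two sums over all misses,
$$
A=\sum\mu(a')\chi,\qquad V=\sum\mu(a')^2 .
$$
In the stage after $V$ first reaches $8$, he guesses the sign of $A$, breaking a tie arbitrarily. Alice can win only in the following three events.

*A miss lottery succeeds before the guess.* Up to the guess, $V\le9$. This event has probability at most $9/300$.

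*Exhaustion occurs with no successful record lottery up to then.* The probabilities of these lotteries sum to at least $q$. This event has probability at most $e^{-q}$.

*The sum $V$ reaches $8$ before exhaustion, and the guess is wrong.* At a miss before exhaustion, (6) and (7) give $\mathbb E[\omega\chi]\ge\mu$, where $\mu=\mu(a')$. Hoeffding's lemma then gives the conditional bound
$$
\mathbb E\,e^{-\mu\omega\chi}\le e^{-\mu^2+\mu^2/2}=e^{-\mu^2/2}.
$$
Hence $\exp(-\omega A+V/2)$, stopped at exhaustion or when $V$ reaches $8$, is a nonnegative supermartingale starting at one. On the event in question its final value is at least $e^4$. The event has probability at most $e^{-4}$.

The three bounds sum to less than $1/20$. This proves Part 1.

**Step 4: Bob with limited memory.** Let $B=\lceil T^{1-\alpha}\rceil$, and fix a strategy of Bob using $B$ bits. Put
$$
\lambda=\lceil\log_qT\rceil+2,\qquad n=6000\cdot81^{\lambda+1}.
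$$
Alice plays $n$ rounds. In each round she requests $8B$ records of length $\lambda$ and marks one, chosen uniformly. She then queries the marked word.

We have $81^{\lambda+1}\le81^4T^{\alpha/2}$. The rounds therefore take $O(T^{1-\alpha/2}\log T)$ stages, which is at most $T/20$ for large $T$.

Condition on everything before a round, including Bob's memory. Let $a_j,b_j$ be the words and bits of the round, and put $F_j=(a_1,b_1,\dots,a_j)$. Let $M$ be Bob's memory when the query begins. Each $b_j$ is uniform and independent of $F_j$. The chain rule for mutual information gives
$$
B\ge\sum_{j=1}^{8B}I(M;b_j\mid F_j)=\sum_{j=1}^{8B}\big(1-H(b_j\mid M,F_j)\big).
$$

The marked index is independent of the words, the bits and $M$, since Bob has observed nothing that depends on it. If the index is $j$, his answer is a randomized function of $(M,a_j)$. Let $\epsilon_j$ be its error probability, and let $\bar\epsilon$ be the average of the $\epsilon_j$.

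Write $h$ for binary entropy. Fano's inequality gives $H(b_j\mid M,F_j)\le h(\epsilon_j)$. By concavity,
$$
h(\bar\epsilon)\ge7/8>h(1/4).
$$
Each round therefore produces a miss with conditional probability at least $1/4$. The probability that no miss lottery succeeds is at most
$$
\big(1-81^{-(\lambda+1)}/1200\big)^n\le e^{-5}.
$$
The probability that some record lottery succeeds is at most $Tq^{1-\lambda}\le1/81$. So with probability at least $0.98$, the rounds contain a successful miss lottery and no successful record lottery.

Every query uses the marked word. By (7), each $\chi$ is fair given $\omega$ and the earlier observations. Thus $\omega$ is independent of the transcript and the lottery outcomes during the rounds.

On the event just described, Alice wins unless Bob guesses first and is right. His guess is right with conditional probability $1/2$. Her payoff is therefore at least
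$$
0.49\cdot\tfrac{19}{20}T>\tfrac9{20}T.
$$
This proves Part 2.

Finally, consider an $\varepsilon$-BNE in which Bob uses $B$ bits. The two deviations above give $9T/20-\varepsilon<J^A\le T/20+\varepsilon$. Hence $\varepsilon>T/5$. ∎

### C.2 Proof of Theorem 4

Suppose that $G$ is strongly connected. Let $D\ge1$ bound all the $D(j,i)$. Set $Y_t=O_{t-D}$, and let $L_t^i$ consist of the entries of $O_{t-D},\dots,O_{t-1}$ that player $i$ knows at stage $t$.

Both $Y_t$ and $L_{t+1}^i$ are functions of $(L_t^i,Z_t^i)$. The pair $(C_t,L_t^i)$ determines $H_t^i$, so (U) holds. The numbers $d$ and $p$ do not depend on $T$. Thus Theorems 1 and 2 apply, and statement 2 follows.

Statement 2 implies statement 3, since every finite-horizon game has a BNE.

Suppose that $G$ is not strongly connected, and fix any $\alpha\in(0,1)$. Choose players Alice and Bob with no path from Alice to Bob. Let them play the game of Theorem 3, with their observations there as local observations. Give every other player one action, zero reward and a constant observation.

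Sharing gives Bob only constants. It gives Alice only information that she already has. Theorem 3 therefore applies to this $G$-game, and statement 3 fails. ∎

### C.3 Proof of Proposition 1

Let $\tau$ be a continuation strategy of Bob from stage $t$. Let $\phi_\tau(b)$ be Alice's best continuation payoff when $X_t$ has distribution $b$. The function $\phi_\tau/T$ is bounded by one and is $1$-Lipschitz in the $\ell_1$ norm.

Alice knows Bob's history, and hence his continuation strategy. Her optimal continuation payoff at any history is therefore $\phi_\tau$ evaluated at her posterior. That posterior does not depend on Bob's future behavior.

Bounded Lipschitz functions on a simplex of dimension $d_0-1$ have uniform $\eta$-nets of size $\exp(O(\eta^{-(d_0-1)}))$ (Kolmogorov and Tikhomirov 1959). Divide the horizon into $k$ blocks of length at most $\lceil T/k\rceil$. At each block boundary, choose a set of continuation strategies whose functions approximate every $\phi_\tau$ within $\varepsilon T/k$. An element of this set can be named with $O((k/\varepsilon)^{d_0-1})$ bits.

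Start with an optimal strategy of Bob. At the successive boundaries, replace every continuation by an approximating element of the chosen set. Each boundary raises Alice's best payoff by at most $\varepsilon T/k$, so the final strategy is $\varepsilon T$-optimal.

Bob need only store the current element and his observations within the block, together with his initial information in the first block. Taking $k=\lceil T^{1/d_0}\rceil$ gives $O(T^{1-1/d_0})$ bits. ∎
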